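\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zd}{{\det}_{\zeta}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Adiabatic decomposition and Krein's formula]
{Adiabatic decomposition of the $\zeta$-determinant and Krein's
resolvent formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Park--Wojciechowski adiabatic
decomposition formula for the $\zeta$-determinant of a Laplace type
operator. The Dirichlet condition is imposed in two steps. On the
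kernel of the tangential operator it is a perturbation of finite rank.
On the remaining modes it has the same effect as on an infinite
cylinder, up to an exponentially small error. The proof needs neither
the asymptotics of small eigenvalues nor the
Burghelea--Friedlander--Kappeler formula. It also gives the correct
limit in a degenerate case where the original formula fails.
\end{abstract}

\thanks{key words: $\zeta$-determinant, adiabatic limit, Krein formula,
scattering matrix.}

\maketitle

\section{Introduction and Statement of the Results}

Park and Wojciechowski \cite[Theorem 1.1]{PW} compared the
$\zeta$-determinant of a \emph{Laplace type operator} on a manifold
with a long neck to the determinants of the two halves with the
\emph{Dirichlet boundary condition}. The purpose of this paper is to
prove their formula directly from the resolvent.

Let $\Delta$ be a Laplace type operator on a Hermitian vector bundle
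over a closed Riemannian manifold $M$ of dimension $n$. We omit the
bundle from the notation. As in \cite{Lee,MM}, and tacitly in
\cite{PW}, all Laplace type operators that occur are symmetric and
nonnegative. For such an operator $H$, the function $\zeta_H(s)$ is the
meromorphic continuation of $\sum\la^{-s}$, summed over the nonzero
eigenvalues, and $\zd H=\exp(-\zeta_H'(0))$. A star on a determinant
indicates that zero eigenvalues are left out.

Suppose that a hypersurface $Y$ divides $M$ into $M_1$ and $M_2$, and
that $Y$ has a collar $N=[-1,1]_u\times Y$ on which the metrics are
products and
\[
\Delta=-\partial_u^2+\Delta_Y .
\]
Let $X_j$ be the closure of $M_j\setminus N$. Inserting the neck
$N_R=[-R,R]\times Y$ between $X_1$ and $X_2$ produces a manifold $M_R$
with an operator $\Delta_R$. The hypersurface $u=0$ cuts $M_R$ into
$M_{1,R}$ and $M_{2,R}$, with Dirichlet operators $\Delta_{1,R}$ and
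$\Delta_{2,R}$. We study
\[
Q(R)=\frac{\zd\Delta_R}{\zd\Delta_{1,R}\cdot\zd\Delta_{2,R}}
\qquad\text{as } R\to\infty .
\]

The hypothesis of \cite{PW} is that no eigenvalue of $\Delta_R$ is
exponentially small, zero eigenvalues included. In terms of the lowest
eigenvalue $\nu_R$ of $\Delta_R$, it reads
\begin{equation}\label{A}
\text{for every $\e>0$, \ $\nu_R\ge e^{-\e R}$ \ for all large $R$.}
\tag{A}
\end{equation}
In \cite{PW} the hypothesis is taken to mean that the small eigenvalues
are of order $R^{-2}$, which implies \eqref{A}. The weakest possible
reading also implies \eqref{A}; see Proposition \ref{p:reading}.

The limit involves scattering matrices, whose definition we recall (see
\cite{Mu}, \cite[\S3]{MM}). Put $V=\ker\Delta_Y$ and $h_Y=\dim V$, and
let $W$ be the orthogonal complement of $V$ in $L^2(Y)$. Let
$M_{j,\infty}=X_j\cup([0,\infty)_v\times Y)$. It contains $M_{j,R}$,
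with $v=R-|u|$. For $\psi\in V$ there are smooth sections
$E_j(\psi,\la)$ on $M_{j,\infty}$, linear in $\psi$ and holomorphic in
$\la$ near $0$, with $\Delta E_j=\la^2E_j$ and
\begin{equation}\label{e:E}
E_j(\psi,\la)=e^{-i\la v}\psi+e^{i\la v}C_j(\la)\psi+\hat E_j(\psi,\la)
\qquad\text{on the cylinder.}
\end{equation}
Here $\hat E_j$ is a square integrable $W$-valued function of $v$. The
\emph{scattering matrix} $C_j(\la):V\to V$ is unitary for real $\la$ and
satisfies $C_j(\la)C_j(-\la)=\Id$. We set
\[
\Pi_j=\frac{\Id-C_j(0)}2,\qquad C_{12}=C_1(0)C_2(0),\qquad
d=\dim\ker(\Id-C_{12}).
\]
The $\Pi_j$ are orthogonal projections.

\begin{thm}\label{t:main}
Assume \eqref{A}. Then
\begin{equation}\label{e:main}
\lim_{R\to\infty}R^{h_Y}Q(R)
=2^{-h_Y}\sqrt{\zd^*\Delta_Y}\cdot\det(\Pi_1+\Pi_2),
\end{equation}
and
\begin{equation}\label{e:alg}
\det(\Pi_1+\Pi_2)=2^{d}\,{\det}^*\Big(\frac{\Id-C_{12}}2\Big)>0 .
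\end{equation}
In particular, if $1$ is not an eigenvalue of $C_{12}$, then
\begin{equation}\label{e:PW}
\lim_{R\to\infty}R^{h_Y}
\frac{\zd\Delta_R}{\zd\Delta_{1,R}\cdot\zd\Delta_{2,R}}
=2^{-h_Y}\sqrt{\zd^*\Delta_Y}\cdot\det\Big(\frac{\Id-C_{12}}2\Big).
\end{equation}
\end{thm}

\begin{rem}
Formula \eqref{e:PW} is Theorem 1.1 of \cite{PW}. It is stated there
under \eqref{A} alone, and $d=0$ is regarded as a consequence of
\eqref{A} \cite[Remarks 1.2 and 2.8]{PW}. This implication is false for
general Laplace type operators (Example \ref{x:pot}). When $d>0$, the
right side of \eqref{e:PW} vanishes, while the limit is positive. Thus
Theorem \ref{t:main} proves the formula of \cite{PW} in every case in
which it is true, and corrects it in the others. The factor $2^d$ agrees
with the special cases in \cite[Theorem 1.4]{Lee} and
\cite[Theorem 1.7]{MM}.
\end{rem}

Two methods have been used for results of this kind. The proof in
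\cite{PW} splits the heat trace into small and large times, and matches
the small eigenvalues of the three operators with those of model
operators on a circle. The other method starts from a gluing formula of
Burghelea--Friedlander--Kappeler type \cite{BFK} and analyzes the
Dirichlet to Neumann operator, a pseudodifferential operator on $Y$. It
was used by Lee \cite{Lee} when the $M_{j,\infty}$ carry no bounded
solutions, by J.~M\"uller and W.~M\"uller \cite{MM} for Bochner
Laplacians, without assuming \eqref{A}, and by Kirsten and Loya
\cite{KL} for invertible $\Delta_Y$. See also \cite[\S4]{PW}.

We instead impose the Dirichlet condition first on $V$ and then on $W$.
The first step has rank $h_Y$ and contributes the determinant of an
$h_Y\times h_Y$ matrix. The second step differs from its analogue on
$\RR\times Y$ by an operator of exponentially small trace norm, and
contributes $\sqrt{\zd^*\Delta_Y}$. The spectrum of $\Delta_R$ enters
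the estimates only through $\|\Delta_R^{-1}\|$. Apart from
\eqref{e:E}, which is needed to state the theorem, we use only basic
elliptic theory.

The individual tools are known. Adding a spectral parameter and fixing
the constant at infinity is the method of \cite{BFK}; see also
\cite{Ca,Sc}. Lemma \ref{l:zero} is Krein's formula, which Hillairet and
Kokotov \cite{HK} used in the same way to compare $\zeta$-determinants.
Differentiating \eqref{e:E} at $\la=0$ is an idea from
\cite[Proposition 4.1]{PW}, and \eqref{e:alg} with $d=0$ is
\cite[Proposition 4.4]{PW}. Everything we need from this list is proved
below. What appears to be new is the division into two steps, which
makes the gluing formula and its local constant unnecessary.

In Section 2 we reduce $Q(R)$ to a finite determinant, which we evaluate
in Section 3. Section 4 concludes the proof. Section 5 contains two
comments on \eqref{A} that are not used in the proof.

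\section{Resolvents and boundary conditions}

In this section $R\ge1$ is such that $\nu_R>0$, and $z\ge0$. Throughout,
$c$, $c_1$ denote positive constants, independent of $R$ and $z$, which
may change from line to line. The trace norm is written $\|\cdot\|_1$.

Let $\g:H^1(M_R)\to H^{1/2}(Y)$ be the restriction to $u=0$, so that
$\g^*\phi=\delta(u)\phi$, and let $\g_0$ be the $V$-component of $\g$.
The operator $L=\Delta_R+z:H^1\to H^{-1}$ defines an equivalent scalar
product $\langle Lf,g\rangle$ on $H^1=H^1(M_R)$. Consider the three
spaces
\[
H^1\ \supset\ \ker\g_0\ \supset\ \ker\g .
\]
For $f\in H^{-1}$, let $Gf$, $G_Vf$, $G_Df$ be the unique element $w$ of
the respective space such that $\langle Lw,g\rangle=\langle f,g\rangle$
for all $g$ in that space. Then $G=L^{-1}$, while $G_VL$ and $G_DL$ are
the identity on $\ker\g_0$ and $\ker\g$ respectively, and
\begin{equation}\label{e:rules}
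G_V\g_0^*=0,\qquad G_D\g^*=0,\qquad G_DLG_V=G_D .
\end{equation}
On $L^2$, the operators $G$, $G_V$, $G_D$ are the resolvents at $-z$ of
three self-adjoint operators bounded below by $\nu_R$. The first is
$\Delta_R$ and the third is $\Delta_D=\Delta_{1,R}\oplus\Delta_{2,R}$.

For $f\in L^2$, the $V$-component $w_0$ of $Gf$ satisfies
$w_0''=zw_0-f_0$ on $[-1,1]$, where $f_0$ is the $V$-component of $f$.
Since $\|G\|\le\nu_R^{-1}$ and $\|zG\|\le1$, Sobolev's inequality on
this interval gives
\begin{equation}\label{e:trace}
\|\g_0Gf\|\le c_1(1+\nu_R^{-1})\|f\| .
\end{equation}

Fix a smooth function $\chi_0$ with support in $[-\frac34,\frac34]$ and
equal to $1$ on $[-\frac12,\frac12]$, and put $\chi(u)=\chi_0(u/R)$.
With $A=(\Delta_Y+z)^{1/2}$, define
\[
P\phi=e^{-|u|A}\phi,\qquad K=\chi P,\qquad
r=-\chi''P-2\chi'\partial_uP .
\]
These operators are defined on $W$, and also on $V$ if $z>0$. For
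$\phi\in H^{1/2}(Y)$ we have $K\phi\in H^1$, $\g K\phi=\phi$ and
\begin{equation}\label{e:key}
LK\phi=2\g^*A\phi+r\phi .
\end{equation}
If $\|\phi\|=1$ and $A\phi=a\phi$, with $a$ bounded away from $0$, then
integration of $e^{-2a|u|}$ gives
\begin{equation}\label{e:small}
\|P\phi\|^2=a^{-1},\qquad
\|r\phi\|+\|(P-K)\phi\|\le c_1e^{-aR/4}.
\end{equation}

The first step is governed by the \emph{Green matrix}
\[
m(z)=\g_0G\g_0^*:V\to V .
\]
It is positive definite, because
$\langle m\phi,\phi\rangle=\langle Lw,w\rangle$ for $w=G\g_0^*\phi$.

\begin{lem}\label{l:zero}
We have
\[
G-G_V=G\g_0^*\,m^{-1}\g_0G,\qquad
\Tr(G-G_V)=-\partial_z\log\det m(z).
\]
For fixed $R$ and $z\to\infty$, we have
$2\sqrt z\,m(z)=\Id+O(e^{-R\sqrt z/4})$.
\end{lem}

\begin{proof}
The section $Gf-G\g_0^*m^{-1}\g_0Gf$ lies in $\ker\g_0$, so $G_VL$ fixes
it. By \eqref{e:rules}, $G_VL$ maps it to $G_Vf$. This proves the first
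formula. The second follows from $\partial_zm=-\g_0G^2\g_0^*$ and the
cyclicity of the trace. Finally, applying $\g_0G$ to \eqref{e:key} with
$\phi\in V$ gives $\phi=2\sqrt z\,m\phi+\g_0Gr\phi$. The last term is
estimated by \eqref{e:trace} and \eqref{e:small}.
\end{proof}

For the second step we restrict $A$, $P$, $K$, $r$ to $W$. Let
$\{\mu_k^2,\phi_k\}$ be a spectral resolution of $\Delta_Y$ on $W$, and
put $a_k=(\mu_k^2+z)^{1/2}$. Let $\Delta^c$ be $-\partial_u^2+\Delta_Y$
on $L^2(\RR;W)$, and let $\Delta^c_D$ be the same operator with the
Dirichlet condition at $u=0$. By the method of images, their resolvents
at $-z$ satisfy
\begin{equation}\label{e:images}
G^c-G^c_D=P(2A)^{-1}P^* .
\end{equation}
We regard $L^2(M_R)$ and $L^2(\RR;W)$ as subspaces of the $L^2$-space of
$M_R\cup_{N_R}(\RR\times Y)$, and extend all operators by zero.

\begin{lem}\label{l:nonzero}
The operator $S(z)=G_V-G_D-(G^c-G^c_D)$ is of trace class, and
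\[
\|S(z)\|_1\le c_1(1+\nu_R^{-1})^2e^{-cR(1+\sqrt z)} .
\]
Moreover, $S$ is holomorphic in trace norm near $z=0$.
\end{lem}

\begin{proof}
Since $K$ maps $W\cap H^{1/2}$ into $\ker\g_0$, applying $G_V$ to
\eqref{e:key} gives $G_V\g^*=(K-G_Vr)(2A)^{-1}$ on $W$. As $\g G_V$
takes its values in $W$, the adjoint identity is
\[
\g G_V=(2A)^{-1}(K-G_Vr)^* .
\]
For $f\in L^2$, the section $G_Vf-K\g G_Vf$ lies in $\ker\g$, so $G_DL$
fixes it. By \eqref{e:rules} and \eqref{e:key}, $G_DL$ maps it to
$G_Df-G_Dr\g G_Vf$. Hence
\begin{equation}\label{e:krein}
G_V-G_D=(K-G_Dr)\,\g G_V=(K-G_Dr)(2A)^{-1}(K-G_Vr)^* .
\end{equation}
We compare this with \eqref{e:images}. The operators $P$ and $A^{-1}$
are uniformly bounded, and $\|G_V\|,\|G_D\|\le\nu_R^{-1}$. By
\eqref{e:small} and $a_k\ge\frac12(\mu_k+\sqrt z)$,
\[
\|r\|_1+\|P-K\|_1\le c_1\sum_ke^{-a_kR/4}\le c_1e^{-cR(1+\sqrt z)} .
\]
This proves the estimate. For small complex $z$ the bound in
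\eqref{e:small} holds with $\Re a_k$ in the exponent. So $r$ and $P-K$
are holomorphic in trace norm, while $P$, $A^{-1}$, $G_V$, $G_D$ are
holomorphic in operator norm. The last claim now follows from
\eqref{e:images} and \eqref{e:krein}, with the adjoint factors taken at
$\bar z$.
\end{proof}

The two lemmas give an exact formula for $Q(R)$.

\begin{prop}\label{p:exact}
We have
\[
Q(R)=\frac{\sqrt{\zd^*\Delta_Y}}{\det(2m(0))}\,
\exp\Big(-\int_0^\infty\Tr S(z)\,dz\Big).
\]
\end{prop}

\begin{proof}
Put $T(z)=G-G_D-(G^c-G_D^c)=(G-G_V)+S(z)$. The operator $G-G_V$ has rank
$h_Y$ and norm at most $2/z$. So, by the two lemmas, $T$ is holomorphic
in trace norm near $0$, and $\|T(z)\|_1=O(1/z)$ as $z\to\infty$. For a
self-adjoint operator $H\ge2\e>0$ and $\Re s>0$, Cauchy's formula reads
\begin{equation}\label{e:cauchy}
H^{-s}=\frac{\sin\pi s}{\pi}\int_\e^\infty z^{-s}(H+z)^{-1}dz
+\frac1{2\pi}\int_{-\pi}^{\pi}(\e e^{i\theta})^{1-s}
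(H-\e e^{i\theta})^{-1}d\theta .
\end{equation}
Therefore
\[
Z(s)=\Delta_R^{-s}-\Delta_D^{-s}
-\big((\Delta^c)^{-s}-(\Delta_D^c)^{-s}\big)
\]
is of trace class and holomorphic in trace norm for $\Re s>0$. Letting
$\e\to0$, we find
\begin{equation}\label{e:Z}
\Tr Z(s)=\frac{\sin\pi s}{\pi}\int_0^\infty z^{-s}\Tr T(z)\,dz,
\qquad 0<\Re s<1 .
\end{equation}

We first identify the left side. For $\Re s>n/2$, the operators $Z(s)$,
$\Delta_R^{-s}$ and $\Delta_D^{-s}$ are of trace class, and hence so is
$(\Delta^c)^{-s}-(\Delta_D^c)^{-s}$. This operator is a direct sum over
the modes $\phi_k$. On the $k$-th mode, \eqref{e:images} has rank one
and trace $\|P\phi_k\|^2/2a_k=\frac12(\mu_k^2+z)^{-1}$. By
\eqref{e:cauchy}, the $k$-th summand has trace $\frac12\mu_k^{-2s}$.
Thus
\[
\Tr Z(s)=\zeta_{\Delta_R}(s)-\zeta_{\Delta_{1,R}}(s)
-\zeta_{\Delta_{2,R}}(s)-\tfrac12\zeta_{\Delta_Y}(s),
\]
first for $\Re s>n/2$, and then for $\Re s>0$ by continuation.

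For the right side put $\ell(z)=\log\det\big(2\sqrt{1+z}\,m(z)\big)$. By
Lemma \ref{l:zero}, $\ell(z)=O(1/z)$ as $z\to\infty$, and
\[
\Tr T(z)=\frac{h_Y}{2(1+z)}-\ell'(z)+\Tr S(z).
\]
The first term contributes the constant $h_Y/2$ to \eqref{e:Z}. An
integration by parts over $[1,\infty)$ shows that
$\int_0^\infty z^{-s}\ell'(z)\,dz$ extends holomorphically to $s=0$,
with value $-\ell(0)$. The integral of $z^{-s}\Tr S(z)$ is holomorphic
for $\Re s<1$ by Lemma \ref{l:nonzero}. Differentiating \eqref{e:Z} at
$s=0$, we obtain
\[
-\log Q(R)+\tfrac12\log\zd^*\Delta_Y
=\ell(0)+\int_0^\infty\Tr S(z)\,dz .\qedhere
\]
\end{proof}

\section{The Green matrix and scattering matrices}

It remains to compute $m(0)$. For large $R$ define operators on $V$ by
\[
U_j=\Id+\frac{i}{2R}\,C_j'(0),\qquad
n_R=\frac1R\big(\Pi_1U_1^{-1}+\Pi_2U_2^{-1}\big).
\]

\begin{prop}\label{p:green}
Assume \eqref{A}. Then $m(0)\,n_R=\Id+O(e^{-cR})$.
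\end{prop}

\begin{proof}
Since $\la^2$ vanishes to second order at $0$, the section
\[
w_j(\psi)=\frac12E_j(\psi,0)+\frac{i}{2R}\,(\partial_\la E_j)(\psi,0)
\]
solves $\Delta w_j=0$ on $M_{j,\infty}$. By \eqref{e:E}, its
$V$-component on the neck is
\[
\psi-\Pi_j\psi+\frac vR\,\Pi_j\psi+\frac i{2R}\,C_j'(0)\psi
=U_j\psi-\frac{|u|}R\,\Pi_j\psi .
\]
Separation of variables gives
$\hat E_j=\exp(-v\sqrt{\Delta_Y-\la^2})\,\hat E_j|_{v=0}$. Hence the
$W$-component of $w_j(\psi)$ and its $v$-derivative are
$O(e^{-cv})\|\psi\|$ in $L^2(Y)$.

Given $\phi\in V$, let $w$ be the section which equals
$w_j(U_j^{-1}\phi)$ on $M_{j,R}$, except that its $W$-component on the
neck is multiplied by $1-\chi$. Near $u=0$ it is
$\phi-R^{-1}|u|\,\Pi_jU_j^{-1}\phi$ on the $j$-th side. So $w\in H^1$,
$\g_0w=\phi$, and
\[
\Delta_Rw=\g_0^*\,n_R\phi+\rho .
\]
The first term comes from the jump of $\partial_uw$ at $u=0$. The term
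$\rho$ comes from the derivatives of $\chi$, which are supported in
$v\ge R/4$, so $\|\rho\|\le c_1e^{-cR}\|\phi\|$. Applying
$\g_0\Delta_R^{-1}$ gives
\[
\phi=m(0)\,n_R\phi+\g_0\Delta_R^{-1}\rho .
\]
The last term is exponentially small by \eqref{e:trace} and \eqref{A}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:nonzero} and \eqref{A}, the integral in Proposition
\ref{p:exact} is $O(e^{-cR})$. Proposition \ref{p:green} then gives
\[
Q(R)=2^{-h_Y}\sqrt{\zd^*\Delta_Y}\cdot\det n_R\cdot
\big(1+O(e^{-cR})\big).
\]
Since $R\,n_R\to\Pi_1+\Pi_2$, this proves \eqref{e:main}.

We turn to \eqref{e:alg}, and write $C_j=C_j(0)$. Differentiating
$C_j(\la)C_j(-\la)=\Id$ shows that $U_j$ commutes with $\Pi_j$. Hence
$n_R$ annihilates $\ker\Pi_1\cap\ker\Pi_2$. This space is therefore zero
by Proposition \ref{p:green}, and $\Pi_1+\Pi_2$ is positive definite.

Put $B=\frac12(C_1+C_2)$ and $D=\frac12(C_1-C_2)$. Then
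\[
\Pi_1+\Pi_2=\Id-B,\qquad \frac{\Id-C_{12}}2=C_1D,\qquad
BD=-DB,\qquad B^2+D^2=\Id .
\]
Since $DC_1=-C_2D$ and $DC_2=-C_1D$, both $C_j$ preserve the
$d$-dimensional space $\ker D$, and hence also its orthogonal
complement. On $\ker D$ we have $\Pi_1=\Pi_2$, so positivity forces
$\Pi_1+\Pi_2=2\,\Id$ there. This gives the factor $2^d$. On the
complement, $D$ is invertible and conjugates $B$ to $-B$, so that
\[
\det(\Id-B)^2=\det(\Id-B^2)=|\det(C_1D)|^2 .
\]
Finally, $C_{12}$ is unitary and conjugate to its inverse. Its
eigenvalues on the complement thus equal $-1$ or occur in nonreal
conjugate pairs, and $\det(C_1D)>0$ there. This proves \eqref{e:alg},
and \eqref{e:PW} is the case $d=0$. \qed

\section{Two comments on the eigenvalue condition}

We first show that \eqref{A} does not imply $d=0$.

\begin{ex}\label{x:pot}
Let $M_1$, $M_2$ and $Y$ be connected. Let $\Delta$ be the scalar
Laplacian plus a smooth potential $q\ge0$ which vanishes on $N$, but
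does not vanish identically on either $X_j$. The energy
$\int_{X_j}(|df|^2+q|f|^2)$ controls the $H^1(X_j)$-norm of $f$, and
hence its $L^2(\partial X_j)$-norm. Integrating $\partial_uf$ along the
neck, we get $\nu_R\ge cR^{-2}$. So \eqref{A} holds.

The solution $E_j(\psi,0)$ is bounded and its derivative decays
exponentially. By Green's formula it has zero energy, so it vanishes.
Thus $C_1(0)=C_2(0)=-\Id$ and $d=h_Y=1$. The limit in \eqref{e:main} is
$\sqrt{\zd^*\Delta_Y}$, whereas the right side of \eqref{e:PW} is $0$.
\end{ex}

One could also read the hypothesis of \cite{PW} as excluding only those
eigenvalues which are exponentially small for \emph{all} large $R$. This
makes no difference.

\begin{prop}\label{p:reading}
If \eqref{A} fails, then $\nu_R\le c_1e^{-cR}$ for all large $R$.
\end{prop}

\begin{proof}
Suppose that $\nu_R\le e^{-\e R}$ along a sequence $R\to\infty$. Let
$f_R$ be an eigensection for $\nu_R$, normalized to have $L^2$-norm $1$
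on $X_1\cup X_2\cup\{v\le2\}$. This is possible because $f_R$ is
determined on the neck by its Cauchy data at one end. By elliptic
estimates, $f_R$ and its derivatives are uniformly bounded on
$X_1\cup X_2\cup\{v\le1\}$.

We separate variables on the neck. The $W$-component of $f_R$ and its
$u$-derivative are $O(e^{-cv})$, uniformly in $R$. The $V$-component
$F_R$ solves $F_R''=-\nu_RF_R$ with bounded Cauchy data at both ends.
Hence $F_R'$ is constant up to an exponentially small error, and
$F_R'=O(1/R)$. Along a subsequence, $f_R$ therefore converges locally to
solutions of $\Delta w_j=0$ on $M_{j,\infty}$, not both zero. They
satisfy $w_j=\psi_j+O(e^{-cv})$ with $\psi_j\in V$, and
$2RF_R'(0)\to\psi_2-\psi_1$.

Green's formula for $f_R$ and $w_j$ on $M_{j,R}$ shows that
$\langle F_R'(0),\psi_j\rangle$ is exponentially small. Thus
$\psi_2-\psi_1$ is orthogonal to both $\psi_j$, and $\psi_1=\psi_2$. Now
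let $R$ be any large number, and multiply the $W$-components of $w_1$
and $w_2$ by $1-\chi$. The two sections then fit together to a smooth
section $w$ on $M_R$ with $\|w\|\ge c$ and
$\|\Delta_Rw\|\le c_1e^{-cR}$. The claim follows.
\end{proof}

\end{document}
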